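\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\du}{\mathrm{d}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ind}{ind}

\title[Spectral data via continued fractions]{Spectral data of Schr\"{o}dinger operators with eigenparameter dependent boundary conditions via continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Guliyev's characterization of the spectral data of one-dimensional Schr\"{o}dinger operators with distributional potentials and rational Herglotz--Nevanlinna functions in both boundary conditions.
\end{abstract}

\maketitle

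\tableofcontents

\section{Introduction} \label{sec:introduction}

Since the work of Savchuk and Shkalikov~\cite{SS99}, the Schr\"{o}dinger equation whose potential is the distributional derivative of a real function $s \in \mathscr{L}_2(0, \pi)$ has usually been written as
\begin{equation} \label{eq:SL}
  - \left( y^{[1]} \right)' - s y^{[1]} - s^2 y = \lambda y, \qquad y^{[1]} := y' - s y.
\end{equation}
For boundary conditions not involving $\lambda$, its possible eigenvalues and norming constants were described by Hryniv and Mykytyuk~\cite{HM03}. Guliyev~\cite[Theorems 4.1 and 5.1]{G19} extended this description to the conditions
\begin{equation} \label{eq:boundary}
  y^{[1]}(0) = -f(\lambda) y(0), \qquad y^{[1]}(\pi) = F(\lambda) y(\pi),
\end{equation}
where each of $f$ and $F$ is either a rational Herglotz--Nevanlinna function or $\infty$ (the Dirichlet condition). He showed that such problems correspond one-to-one to pairs of sequences with explicit asymptotics. Here we give a new proof of the whole of this result: necessity, existence and uniqueness (Theorem~\ref{thm:main} below).

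The proof in~\cite{G19} reduces the problem to that of~\cite{HM03} by Darboux-type transformations, in the line of~\cite{BBW02} and~\cite{G20}. Bondarenko's extension to smoother potentials~\cite{B25} takes the same route, and we know of no other proof. Since every transformation changes the potential, that route requires zero-free solutions, a comparison theorem for the lowest eigenvalues, a formula for the norming constant lost at each step, and a separately constructed inverse transformation with three cases.

We also reduce the problem to~\cite{HM03}, but we leave the potential alone, so none of these ingredients is needed. The eigenvalues solve an equation $f + m = 0$, where the Weyl function $m$ depends only on $s$ and $F$. We move the terms of the continued fraction of $f$ over to $m$ one at a time, which preserves the spectral data of the pair $(f, m)$. Each move is a bijection, and its effect on the asymptotics is given by one elementary estimate. Reflecting the interval then takes care of $F$.

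The move itself is the classical coefficient stripping for Jacobi matrices (see, e.g., \cite{A65}, \cite{GS97}). The idea of regarding a rational boundary condition as a finite Jacobi matrix attached to the interval is not ours either. The closest earlier work in this respect is that of Albeverio, Binding, Hryniv and Mykytyuk~\cite{ABHM07} (see also~\cite{AHM07}), who solved inverse problems for~\eqref{eq:SL} with such a matrix at one endpoint. In~\cite{CB23} a known polynomial boundary condition is likewise removed by passing to another Weyl function. Our contribution is to turn coefficient stripping into a bijection between the classes of spectral data, and to combine it with reflection so as to cover both endpoints.

Besides textbook complex analysis, we quote two results: the theorem of~\cite{HM03} on constant boundary conditions, and the leading asymptotics of solutions of~\eqref{eq:SL}. Both are also taken as known in~\cite{G19}. From~\cite{G19} itself we borrow only definitions and notation, including the normalization $\int_0^\pi s(x) \,\du x = 0$. Some normalization is unavoidable, because the triples $(s, f, F)$ and $(s + c, f + c, F - c)$ define the same problem.

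Section~\ref{sec:preliminaries} contains the definitions, the quoted results and the estimate just mentioned. In Section~\ref{sec:transformations} we study the continued fraction step (Subsections~\ref{ss:functions} and~\ref{ss:data}) and the reflection (Subsection~\ref{ss:reflection}). The theorem is stated and proved in Section~\ref{sec:main}.

\section{Preliminaries} \label{sec:preliminaries}

\subsection{Notation} \label{ss:notation}

By a \emph{Herglotz--Nevanlinna function} we always mean a function that is meromorphic in $\mathbb{C}$, real on $\mathbb{R}$, and has nonnegative imaginary part in the upper half-plane. If such a function $g$ is not constant, then its zeros and poles are real and simple, it increases strictly between its poles, and $-1/g$ is again Herglotz--Nevanlinna. The rational ones are the functions
\begin{equation*}
  f(\lambda) = h_0 \lambda + h + \sum_{k=1}^d \frac{\delta_k}{h_k - \lambda}, \qquad h_0 \ge 0, \quad h \in \mathbb{R}, \quad \delta_k > 0, \quad h_1 < \ldots < h_d.
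\end{equation*}
If $h_0 > 0$ we put $\ind f := 2d + 1$ and $c_f := h_0$, and if $h_0 = 0$ we put $\ind f := 2d$ and $c_f := 1$. Then $f$ is the ratio $f_\uparrow / f_\downarrow$ of the coprime polynomials
\begin{equation*}
  f_\downarrow(\lambda) := \frac{1}{c_f} \prod_{k=1}^d (h_k - \lambda), \qquad f_\uparrow := f f_\downarrow.
\end{equation*}
For $f = \infty$ we put $\ind f := -1$, $f_\downarrow := 0$ and $f_\uparrow := -1$. The set of all $f$ of index $M$ is denoted by $\mathscr{R}_M$, and the space of real functions in $\mathscr{L}_2(0, \pi)$ with zero mean by $\mathring{\mathscr{L}}_2$. We write $\mathscr{P}(s, f, F)$ for the problem \eqref{eq:SL}--\eqref{eq:boundary}, with the boundary conditions multiplied through by $f_\downarrow$ and $F_\downarrow$.

The symbol $\ell_2(1)$ stands for a square summable sequence, and asymptotic formulas concern large $n$ only. For integers $M, N \ge -1$ let $\mathscr{D}_{M,N}$ be the set of all real sequences $\{ \lambda_n, \gamma_n \}_{n \ge 0}$ such that $\lambda_0 < \lambda_1 < \ldots$, all $\gamma_n$ are positive, and
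\begin{equation} \label{eq:asymptotics}
  \sqrt{\lambda_n} = n - \frac{M + N}{2} + \ell_2(1), \qquad \gamma_n = \frac{\pi}{2} n^{2M} \left( 1 + \ell_2(1) \right).
\end{equation}
Writing $(n - (M+N)/2)^{2M}$ in place of $n^{2M}$, as in~\cite{G19}, gives the same set. These sets are pairwise disjoint. We identify a sequence $\{ \lambda_n, \gamma_n \}$ with the set of pairs $(\lambda_n, \gamma_n)$.

\subsection{Characteristic function and spectral data} \label{ss:characteristic}

Fix $s \in \mathring{\mathscr{L}}_2$, $f \in \mathscr{R}_M$ and $F \in \mathscr{R}_N$. Any two solutions $y$ and $z$ of~\eqref{eq:SL}, with parameters $\lambda$ and $\mu$, satisfy
\begin{equation} \label{eq:Lagrange}
  \left( y z^{[1]} - y^{[1]} z \right)' = (\lambda - \mu) y z.
\end{equation}
Define the solutions $\varphi(x, \lambda)$ and $\psi(x, \lambda)$ by
\begin{equation*}
  \left. \left( \varphi, \varphi^{[1]} \right) \right|_{x = 0} = (f_\downarrow, -f_\uparrow), \qquad \left. \left( \psi, \psi^{[1]} \right) \right|_{x = \pi} = (F_\downarrow, F_\uparrow).
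\end{equation*}
The eigenvalues are the zeros of the \emph{characteristic function} $\chi := \varphi \psi^{[1]} - \varphi^{[1]} \psi$, which does not depend on $x$.

Let $C$ and $S$ be the solutions for which $(y(0), y^{[1]}(0))$ equals $(1, 0)$ and $(0, 1)$ respectively. It is known \cite[Lemma 2.5]{SS03} that their values and quasi-derivatives at $x = \pi$ are entire functions of $\lambda$ of order at most $1/2$, and that for $x = \pi$, $\lambda = -t^2$, $t \to +\infty$,
\begin{equation*}
  C \sim S^{[1]} \sim t S \sim t^{-1} C^{[1]} \sim \tfrac{1}{2} e^{\pi t}.
\end{equation*}
Of the two quantities $t f_\downarrow(-t^2)$ and $f_\uparrow(-t^2)$, one has modulus $\sim t^{M+1}$ and the other is $O(t^M)$. Hence $\varphi = f_\downarrow C - f_\uparrow S$ satisfies $|\varphi| \sim \frac{1}{2} t^M e^{\pi t}$ and $\varphi^{[1]} \sim t \varphi$ at $x = \pi$. The same observation for $F$ now gives
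\begin{equation} \label{eq:chi}
  \left| \chi(-t^2) \right| \sim \tfrac{1}{2} t^{M + N + 1} e^{\pi t}, \qquad t \to +\infty.
\end{equation}

Integrating~\eqref{eq:Lagrange} with $y = \psi$ and $z = \overline{\psi}$ we get
\begin{equation*}
  \im \left( \psi^{[1]}(0, \lambda) \overline{\psi(0, \lambda)} \right) = \im \left( F_\uparrow(\lambda) \overline{F_\downarrow(\lambda)} \right) + \im \lambda \int_0^\pi |\psi(x, \lambda)|^2 \,\du x,
\end{equation*}
which is positive for $\im \lambda > 0$. Thus the \emph{Weyl function}
\begin{equation*}
  m(\lambda) := \frac{\psi^{[1]}(0, \lambda)}{\psi(0, \lambda)}
\end{equation*}
is Herglotz--Nevanlinna, and $\chi = \psi(0, \cdot) (f_\uparrow + f_\downarrow m)$ has only real zeros. Up to sign, the numerator and the denominator of $m$ are the characteristic functions for $f = 0$ and $f = \infty$, so~\eqref{eq:chi} yields
\begin{equation} \label{eq:m}
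  \left| m(-t^2) \right| \sim t, \qquad t \to +\infty.
\end{equation}

By~\eqref{eq:chi} and Hadamard's theorem, the eigenvalues form an infinite sequence $\lambda_0 < \lambda_1 < \ldots$. We have $\psi(\cdot, \lambda_n) = \beta_n \varphi(\cdot, \lambda_n)$ with real $\beta_n \ne 0$. Put $W_f := f'_\uparrow f_\downarrow - f_\uparrow f'_\downarrow$; this polynomial is nonnegative on $\mathbb{R}$. The \emph{norming constants} are the positive numbers
\begin{equation*}
  \gamma_n := \int_0^\pi \varphi^2(x, \lambda_n) \,\du x + W_f(\lambda_n) + \beta_n^{-2} W_F(\lambda_n),
\end{equation*}
and $\{ \lambda_n, \gamma_n \}_{n \ge 0}$ is the \emph{spectral data} of $\mathscr{P}(s, f, F)$. With $y = \varphi(\cdot, \lambda)$ and $z = \psi(\cdot, \lambda_n)$, the identity~\eqref{eq:Lagrange} gives
\begin{multline*}
  (\lambda - \lambda_n) \beta_n \int_0^\pi \varphi(x, \lambda) \varphi(x, \lambda_n) \,\du x = \varphi(\pi, \lambda) F_\uparrow(\lambda_n) - \varphi^{[1]}(\pi, \lambda) F_\downarrow(\lambda_n) \\
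  - \beta_n \left( f_\uparrow(\lambda) f_\downarrow(\lambda_n) - f_\downarrow(\lambda) f_\uparrow(\lambda_n) \right).
\end{multline*}
The derivative of the right-hand side at $\lambda_n$ is $\chi'(\lambda_n) - \beta_n^{-1} W_F(\lambda_n) - \beta_n W_f(\lambda_n)$. We thus arrive at the well-known formula
\begin{equation} \label{eq:gamma}
  \gamma_n = \chi'(\lambda_n) / \beta_n.
\end{equation}
In particular, the zeros of $\chi$ are simple.

\subsection{Constant boundary conditions} \label{ss:constant}

Call a pair $(M, N)$ \emph{good} if the map taking $(s, f, F)$ to the spectral data of $\mathscr{P}(s, f, F)$ is a bijection
\begin{equation*}
  \mathring{\mathscr{L}}_2 \times \mathscr{R}_M \times \mathscr{R}_N \to \mathscr{D}_{M,N}.
\end{equation*}
Our goal is to show that every pair is good. We start from the following result \cite[Lemmas 2.3 and 2.4, Corollary 5.4, Section 7]{HM03}.

\begin{theorem}[Hryniv and Mykytyuk] \label{thm:HM}
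The pairs $(M, N)$ with $M, N \in \{ -1, 0 \}$ are good.
\end{theorem}

In~\cite{HM03} this is stated for positive operators on $(0, 1)$, with other normalizations of $s$ and of the eigenfunctions. The form above follows by rescaling and by the substitution $(s, f, F) \mapsto (s + c + \tau x, f + c, F - c - \tau \pi)$, which shifts the eigenvalues by $\tau$ and keeps the norming constants.

\subsection{Herglotz--Nevanlinna functions with infinitely many poles} \label{ss:infinite}

Let $g$ be a Herglotz--Nevanlinna function whose poles form an infinite sequence $\lambda_0 < \lambda_1 < \ldots$. Its principal part at $\lambda_n$ is $\gamma_n^{-1} (\lambda_n - \lambda)^{-1}$ with some $\gamma_n > 0$, and we call $\{ \lambda_n, \gamma_n \}_{n \ge 0}$ the \emph{data} of $g$. The partial fraction expansion of such functions \cite[Chapter VII, \S 1]{L80} can be written as the absolutely convergent series
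\begin{equation} \label{eq:expansion}
  \frac{g(\lambda) - g(\kappa)}{\lambda - \kappa} = a + \sum_{n=0}^\infty \frac{1}{\gamma_n (\lambda_n - \kappa) (\lambda_n - \lambda)},
\end{equation}
where $\kappa < \lambda_0$ is arbitrary. By dominated convergence, $a = \lim_{\lambda \to -\infty} g(\lambda) / \lambda$. So this limit and the data determine $g$ up to a real additive constant. We denote by $\mathscr{W}$ the set of all such functions with $a = 0$.

The next lemma is the estimate on which the proof rests.

\begin{lemma} \label{lem:zeros}
Let $t_0 < t_1 < \ldots$ satisfy $\sqrt{t_n} = n - L + o(1)$ for some real $L$, let $\{ c_n \}$ be a bounded positive sequence, let $a \in \mathbb{R} \setminus \{ 0 \}$, and put
\begin{equation*}
  G(\lambda) := a + \sum_{k=0}^\infty \frac{c_k}{t_k - \lambda}.
\end{equation*}
Then for all large $n$ the function $G$ has a real zero $\tau_n = t_n + O(1)$ such that $\tau_n - t_n$ has the sign of $a$ and
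\begin{equation*}
  G'(\tau_n) = \frac{a^2}{c_n} \left( 1 + \ell_2(1) \right).
\end{equation*}
\end{lemma}
\begin{proof}
Put $R := 2 \sup_k c_k / |a|$ and $I_n := [t_n - R, t_n + R]$. There is a $\delta > 0$ such that for all large $n$, all $\lambda \in I_n$ and all $k \ne n$
\begin{equation*}
  |t_k - \lambda| \ge \delta |k - n| (k + n) \ge \delta |k - n|^{4/3} n^{2/3}.
\end{equation*}
Hence $r_n(\lambda) := \sum_{k \ne n} c_k / (t_k - \lambda)$ satisfies $r_n = O(n^{-2/3})$ and $r'_n = O(n^{-4/3})$ uniformly on $I_n$. For large $n$ the continuous map $\lambda \mapsto t_n + c_n / (a + r_n(\lambda))$ therefore sends $I_n$ into itself and has a fixed point $\tau_n$. This point is a zero of $G$, the difference $\tau_n - t_n$ has the sign of $a$, and since $c_n$ is bounded,
\begin{equation*}
  G'(\tau_n) = \frac{(a + r_n(\tau_n))^2}{c_n} + r'_n(\tau_n) = \frac{a^2}{c_n} \left( 1 + O(n^{-2/3}) \right). \qedhere
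\end{equation*}
\end{proof}

\section{Transformations} \label{sec:transformations}

\subsection{Transformation of Herglotz--Nevanlinna functions} \label{ss:functions}

Formula~\eqref{eq:gamma} allows us to define spectral data without reference to a differential equation. Let $f \in \mathscr{R}_M$, and let $w = A / B$ be a nonrational meromorphic function, with $A$ and $B$ entire and without common zeros. Put
\begin{equation*}
  u := \begin{pmatrix} f_\downarrow \\ -f_\uparrow \end{pmatrix}, \qquad v := \begin{pmatrix} B \\ A \end{pmatrix}, \qquad \chi := \det(u, v).
\end{equation*}
At every zero $\lambda$ of $\chi$ we have $v(\lambda) = \beta u(\lambda)$ with a unique $\beta \ne 0$. We define $\sigma(f, w)$ as the set of all the pairs $(\lambda, \chi'(\lambda) / \beta)$. It does not depend on the choice of $A$ and $B$, because a zero-free factor in $v$ cancels. Two special cases matter:
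\begin{itemize}
  \item by~\eqref{eq:gamma}, $\sigma(f, m)$ is the spectral data of $\mathscr{P}(s, f, F)$;
  \item $\sigma(\infty, w)$ consists of the pairs $(\lambda, -B'(\lambda) / A(\lambda))$ with $B(\lambda) = 0$, so for $w \in \mathscr{W}$ it is the data of $w$.
\end{itemize}

We now move one term of the continued fraction of $f$ over to $w$.

\begin{lemma} \label{lem:move}
Let $f \ne \infty$ have $d$ poles and polynomial part $l(\lambda) = h_0 \lambda + h$. Put $c := c_f$ and
\begin{equation*}
  \widehat{f} := -\frac{c^2}{f - l}, \qquad \widehat{w} := -\frac{c^2}{l + w}
\end{equation*}
(so that $\widehat{f} = \infty$ if $d = 0$). For fixed $l$ and $d$, the map $f \mapsto \widehat{f}$ is a bijection onto $\mathscr{R}_{2d-1}$. Moreover, $\sigma(f, w) = \sigma(\widehat{f}, \widehat{w})$.
\end{lemma}
\begin{proof}
The first claim is trivial for $d = 0$. For $d \ge 1$ the involution $g \mapsto -c^2 / g$ acts on the rational Herglotz--Nevanlinna functions of degree $d$. It interchanges those that vanish at infinity, which are the functions $f - l$, with those that have a pole there, which form $\mathscr{R}_{2d-1}$.

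For the second claim, apply the matrix
\begin{equation*}
  T := \begin{pmatrix} -l / c & -1 / c \\ c & 0 \end{pmatrix}, \qquad \det T = 1,
\end{equation*}
to both $u$ and $v$. This changes neither $\chi$ nor the numbers $\beta$. The vector $T v$ represents $\widehat{w}$. The vector $T u$ has the form $(Q, -P)^\top$, where $P$ and $Q$ are coprime polynomials with $P / Q = \widehat{f}$. Here $P = -c f_\downarrow$ has the leading coefficient $(-1)^{d-1}$, and so does $\widehat{f}_\uparrow$. Hence $P = \widehat{f}_\uparrow$ and $Q = \widehat{f}_\downarrow$.
\end{proof}

\subsection{Transformation of spectral data} \label{ss:data}

Next we determine what the passage from $w$ to $\widehat{w}$ does to the data when $l$ is not constant. The additive constant in $w$ will play no role, so we allow it to be chosen at will. By a \emph{selection} on $\mathscr{D}_{M,N}$ we mean any map assigning to each $D \in \mathscr{D}_{M,N}$ a function $w_D \in \mathscr{W}$ with data $D$.

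\begin{lemma} \label{lem:step}
Let $D \mapsto w_D$ be a selection on $\mathscr{D}_{M,N}$. For $a > 0$ and $b \in \mathbb{R}$ the function
\begin{equation*}
  \widehat{w}(\lambda) := -\frac{a^2}{a \lambda + b + w_D(\lambda)}
\end{equation*}
belongs to $\mathscr{W}$, and the map taking $(a, b, D)$ to the data $\widehat{D}$ of $\widehat{w}$ is a bijection
\begin{equation*}
  (0, \infty) \times \mathbb{R} \times \mathscr{D}_{M,N} \to \mathscr{D}_{M+2,N}.
\end{equation*}
\end{lemma}
\begin{proof}
Write $D = \{ \lambda_n, \gamma_n \}$ and $\widehat{D} = \{ \mu_n, \nu_n \}$. In both directions we shall obtain the relations
\begin{equation} \label{eq:relations}
  \mu_{n+1} = \lambda_n + O(1), \qquad \nu_{n+1} = \gamma_n (\lambda_n - \mu_0) (\mu_{n+1} - \mu_0) \left( 1 + \ell_2(1) \right).
\end{equation}
If either set of data obeys asymptotics of the form~\eqref{eq:asymptotics}, these relations give $\sqrt{\mu_{n+1}} = \sqrt{\lambda_n} + O(1/n)$ and $\nu_{n+1} = n^4 \gamma_n (1 + \ell_2(1))$. So under~\eqref{eq:relations} the statements $D \in \mathscr{D}_{M,N}$ and $\widehat{D} \in \mathscr{D}_{M+2,N}$ are equivalent.

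Let $(a, b, D)$ be given. The function $g(\lambda) := a \lambda + b + w_D(\lambda)$ satisfies $g(\lambda) \sim a \lambda$ as $\lambda \to -\infty$, so its zeros $\mu_n$ are arranged as $\mu_0 < \lambda_0 < \mu_1 < \lambda_1 < \ldots$. Hence $\widehat{w} = -a^2 / g$ belongs to $\mathscr{W}$, and $\nu_n = g'(\mu_n) / a^2$. By~\eqref{eq:expansion} with $\kappa = \mu_0$,
\begin{equation*}
  G(\lambda) := \frac{g(\lambda)}{\lambda - \mu_0} = a + \sum_{n=0}^\infty \frac{c_n}{\lambda_n - \lambda}, \qquad c_n := \frac{1}{\gamma_n (\lambda_n - \mu_0)} = O(n^{-2M-2}).
\end{equation*}
Since $M \ge -1$, Lemma~\ref{lem:zeros} applies. Its zero $\tau_n$ lies just to the right of $\lambda_n$ and so equals $\mu_{n+1}$. As $a^2 \nu_{n+1} = (\mu_{n+1} - \mu_0) G'(\mu_{n+1})$, we get~\eqref{eq:relations}. Thus $\widehat{D} \in \mathscr{D}_{M+2,N}$.

The map is injective. Indeed, $\widehat{w}$ tends to zero at $-\infty$ and is therefore determined by $\widehat{D}$. In turn, $\widehat{w}$ determines $a = -\lim_{\lambda \to -\infty} \lambda \widehat{w}(\lambda)$, then $g$, then the data $D$ of $g$, and finally $b$.

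To prove surjectivity, let $\widehat{D} \in \mathscr{D}_{M+2,N}$. Since $M + 2 \ge 1$, we can define
\begin{equation*}
  a := \sum_{n=0}^\infty \frac{1}{\nu_n}, \qquad \widehat{w}(\lambda) := \sum_{n=0}^\infty \frac{1}{\nu_n (\mu_n - \lambda)}, \qquad g := -\frac{a^2}{\widehat{w}}.
\end{equation*}
Then $g$ is Herglotz--Nevanlinna and $g(\lambda) \sim a \lambda$ as $\lambda \to -\infty$. The function $\widehat{w}$ is positive on $(-\infty, \mu_0)$ and has exactly one zero $\lambda_n$ in each interval $(\mu_n, \mu_{n+1})$. So $g$ has the data $D = \{ \lambda_n, \gamma_n \}$ with $\gamma_n = \widehat{w}'(\lambda_n) / a^2$. This time we apply Lemma~\ref{lem:zeros} to
\begin{equation*}
  G(\lambda) := (\lambda - \mu_0) \widehat{w}(\lambda) = -a + \sum_{n=0}^\infty \frac{c_n}{\mu_{n+1} - \lambda}, \qquad c_n := \frac{\mu_{n+1} - \mu_0}{\nu_{n+1}} = O(n^{-2M-2}).
\end{equation*}
Now $\tau_n$ lies just to the left of $\mu_{n+1}$ and so equals $\lambda_n$. As $G'(\lambda_n) = a^2 \gamma_n (\lambda_n - \mu_0)$, we again get~\eqref{eq:relations}. Thus $D \in \mathscr{D}_{M,N}$, and by~\eqref{eq:expansion} we have $g(\lambda) = a \lambda + b + w_D(\lambda)$ for some real $b$.
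\end{proof}

Iterating, we can absorb any boundary function of odd index.

\begin{lemma} \label{lem:iteration}
For every odd $K \ge -1$ and every selection on $\mathscr{D}_{M,N}$, the map $(f, D) \mapsto \sigma(f, w_D)$ is a bijection $\mathscr{R}_K \times \mathscr{D}_{M,N} \to \mathscr{D}_{M+K+1,N}$.
\end{lemma}
\begin{proof}
We use induction on $K$, for all $M$ and all selections at once. For $K = -1$ the map is $(\infty, D) \mapsto D$. Let $K \ge 1$. By Lemma~\ref{lem:move}, specifying $f \in \mathscr{R}_K$ is the same as specifying its polynomial part $a \lambda + b$, $a > 0$, together with $\widehat{f} \in \mathscr{R}_{K-2}$. By Lemma~\ref{lem:step}, specifying $(a, b, D)$ is the same as specifying $\widehat{D} \in \mathscr{D}_{M+2,N}$, and $\widehat{D} \mapsto \widehat{w}$ is a selection on $\mathscr{D}_{M+2,N}$. Since $\sigma(f, w_D) = \sigma(\widehat{f}, \widehat{w})$, the induction hypothesis for this selection gives the claim.
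\end{proof}

\subsection{Reflection} \label{ss:reflection}

Put $s^*(x) := -s(\pi - x)$. The solutions $\varphi$ and $\psi$ of the reflected problem $\mathscr{P}(s^*, F, f)$ are $\psi(\pi - x, \lambda)$ and $\varphi(\pi - x, \lambda)$, and their quasi-derivatives acquire a minus sign. So reflection preserves $\chi$ and replaces $\beta_n$ by $1 / \beta_n$. By~\eqref{eq:gamma}, the norming constants $\gamma_n^*$ of the reflected problem satisfy the classical identity
\begin{equation} \label{eq:reflection}
  \gamma_n \gamma_n^* = \chi'(\lambda_n)^2.
\end{equation}
The asymptotics of the right-hand side can be read off from Theorem~\ref{thm:HM}, with no need to estimate infinite products.

\begin{lemma} \label{lem:reflection}
If the pair $(M, N)$ is good, then so is $(N, M)$.
\end{lemma}
\begin{proof}
Put $L := (M + N) / 2$, and choose an integer $j \ge 0$ and $M_0, N_0 \in \{ -1, 0 \}$ with $M_0 + N_0 = 2(L - j)$. Let $\Lambda = \{ \lambda_n \}_{n \ge 0}$ be any strictly increasing sequence with $\sqrt{\lambda_n} = n - L + \ell_2(1)$. By Theorem~\ref{thm:HM}, there is a problem with indices $M_0$, $N_0$ and eigenvalues $\{ \lambda_{n+j} \}_{n \ge 0}$. Fix one, denote its characteristic function by $\chi_0$, and put
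\begin{equation*}
  X_\Lambda(\lambda) := \chi_0(\lambda) \prod_{k < j} (\lambda_k - \lambda).
\end{equation*}
Theorem~\ref{thm:HM} for this problem and its reflection, together with~\eqref{eq:reflection}, shows that $\chi'_0(\lambda_n)^2 = (\pi / 2)^2 n^{4(L - j)} (1 + \ell_2(1))$. Hence
\begin{equation*}
  X'_\Lambda(\lambda_n)^2 = (\pi / 2)^2 n^{2M + 2N} \left( 1 + \ell_2(1) \right),
\end{equation*}
and so the map
\begin{equation} \label{eq:flip}
  \{ \lambda_n, \gamma_n \} \mapsto \{ \lambda_n, X'_\Lambda(\lambda_n)^2 / \gamma_n \}
\end{equation}
is a bijection $\mathscr{D}_{M,N} \to \mathscr{D}_{N,M}$.

Now consider a problem with indices $M$, $N$. As $(M, N)$ is good, its spectrum is such a sequence $\Lambda$. Its characteristic function $\chi$ and the function $X_\Lambda$ have order less than one and the same simple zeros, so they are proportional. By~\eqref{eq:chi} for $\chi$ and $\chi_0$, the factor is $\pm 1$. By~\eqref{eq:reflection}, the map~\eqref{eq:flip} therefore takes the spectral data of $\mathscr{P}(s, f, F)$ to that of $\mathscr{P}(s^*, F, f)$. Thus the spectral data map for $(N, M)$ is a composition of three bijections: the reflection, the spectral data map for $(M, N)$, and~\eqref{eq:flip}.
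\end{proof}

\section{Direct and inverse spectral problems} \label{sec:main}

It remains to put the two transformations together. The necessity part of the following theorem is \cite[Theorem 4.1]{G19}, and the existence and uniqueness part is \cite[Theorem 5.1]{G19}.

\begin{theorem}[Guliyev] \label{thm:main}
Let $M, N \ge -1$ be integers. The spectral data of every problem $\mathscr{P}(s, f, F)$ with $s \in \mathring{\mathscr{L}}_2$, $\ind f = M$ and $\ind F = N$ satisfies~\eqref{eq:asymptotics}. Conversely, any real numbers $\lambda_0 < \lambda_1 < \ldots$ and $\gamma_n > 0$ satisfying~\eqref{eq:asymptotics} are the eigenvalues and the norming constants of exactly one problem $\mathscr{P}(s, f, F)$ with $s \in \mathring{\mathscr{L}}_2$, and this problem has $\ind f = M$ and $\ind F = N$.
\end{theorem}
\begin{proof}
Since the sets $\mathscr{D}_{M,N}$ are pairwise disjoint, it suffices to show that every pair $(M, N)$ is good. Let $M_0, N_0 \in \{ -1, 0 \}$ have the same parities as $M$ and $N$ respectively. We claim that
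\begin{equation} \label{eq:claim}
  \text{if $(M_0, N)$ is good, then $(M, N)$ is good.}
\end{equation}

Suppose first that $M$ is odd. Each $D \in \mathscr{D}_{-1,N}$ is the spectral data of exactly one problem $\mathscr{P}(s, \infty, F)$. Let $w_D := m$ be its Weyl function. Then $\sigma(\infty, w_D) = D$, and $w_D \in \mathscr{W}$ by~\eqref{eq:m}, so we have a selection. The triples $(s, f, F)$ with indices $M$, $N$ correspond bijectively to the pairs $(f, D) \in \mathscr{R}_M \times \mathscr{D}_{-1,N}$, and the spectral data of $\mathscr{P}(s, f, F)$ is $\sigma(f, w_D)$. Lemma~\ref{lem:iteration} with $K = M$ gives the claim.

Suppose now that $M$ is even. Each $D \in \mathscr{D}_{0,N}$ is the spectral data of exactly one problem $\mathscr{P}(s, h, F)$ with $h \in \mathbb{R}$. Let $w_D := -1 / (h + m)$. By Lemma~\ref{lem:move} we have $\sigma(\infty, w_D) = \sigma(h, m) = D$, and $w_D \in \mathscr{W}$ by~\eqref{eq:m}, so this is again a selection. By the same lemma, writing $f = h - 1 / \widehat{f}$ with $h$ the polynomial part of $f$ puts the triples $(s, f, F)$ in bijection with the pairs $(\widehat{f}, D) \in \mathscr{R}_{M-1} \times \mathscr{D}_{0,N}$, and the spectral data of $\mathscr{P}(s, f, F)$ is $\sigma(f, m) = \sigma(\widehat{f}, w_D)$. Lemma~\ref{lem:iteration} with $K = M - 1$ gives the claim.

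Finally, $(N_0, M_0)$ is good by Theorem~\ref{thm:HM}. Hence $(N, M_0)$ is good by~\eqref{eq:claim}, then $(M_0, N)$ is good by Lemma~\ref{lem:reflection}, and then $(M, N)$ is good by~\eqref{eq:claim} again.
\end{proof}

\begin{remark}
The proof is constructive. Given data in $\mathscr{D}_{M,N}$, apply the step $\widehat{D} \mapsto D$ of Lemma~\ref{lem:step} $\lceil M/2 \rceil$ times, then the map~\eqref{eq:flip}, and then the same step $\lceil N/2 \rceil$ times. The result is the spectral data of a problem with constant boundary conditions whose coefficient is $s^*$ itself. One application of the method of~\cite{HM03} therefore yields $s$, and the numbers $a$ and $b$ split off along the way give the continued fractions of $f$ and $F$.
\end{remark}

\end{document}
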